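\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\erf}{\operatorname{erf}}

\begin{document}

\title{Optimal Imitation of Resonant Light by Superoscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which high-frequency pulses can be imitated by a quantized field whose photons all have frequency at most $\omega_0$, and at what energy.
The imitation must hold for every probe and to all orders in the coupling.
A coherent pulse of frequency $\Omega>\omega_0$ and duration $T$ can be imitated with vanishing error, so that such photons fully invert a permanently coupled two-state particle of gap $\Omega$.
The least energy, over all quantum states, is $e^{\gamma T+o(T)}$, and we find $\gamma$ in closed form.
In the limit of long pulses only classical light can be imitated: for any target the least error tends to its nonclassical distance, which is $1-1/e$ for a single photon.
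\end{abstract}

\maketitle

A band-limited function can oscillate, over a long interval, faster than any of its Fourier components \cite{APR,Berry}.
Ber and Schwartz \cite{BS} used such superoscillations to show that a coherent state of low-frequency photons can excite a two-state particle of larger gap as resonant light would.
Their result is of first order in the coupling, and the coupling must be switched on after an exponentially large lobe of the wave has passed.

Related work treats the drive classically \cite{Baranov,KP}, or follows factorized equations of motion numerically \cite{Doronin}.
The energy of superoscillations is known to grow exponentially with their number \cite{FK}, and it has been optimized or bounded for classical signals \cite{KS,KJ}.
To our knowledge, it has remained open how little energy the imitation of resonant light requires, whether nonclassical states can lower that energy, and which quantum states can be imitated at all.

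In this Letter we answer these questions without perturbation theory.
We call a state \emph{soft} if all its photons have frequency in $[0,\omega_0]$.
We construct soft states that no probe can tell from a given coherent pulse of frequency $\Omega>\omega_0$ and duration $T$.
We prove that the least energy of any soft state that does so is $e^{\gamma T+o(T)}$.
For a probe that is coupled from the remote past until the pulse ends, $\gamma$ equals
\begin{equation}
\gamma_0=\frac{\pi(\Omega^2-\omega_0^2)}{\omega_0}.\label{g0}
\end{equation}
For a probe that is coupled only during the pulse, $\gamma=G(\Omega)$, where
\begin{equation}
G(\nu)=\nu\,[\mathbf K(k)-\mathbf E(k)],\qquad k^2=1-\omega_0^2/\nu^2,\label{G}
\end{equation}
and $\mathbf K,\mathbf E$ are the complete elliptic integrals of modulus $k$.
We also find the limiting optimal error for every quantum target at every exponential energy budget, Eq.~(\ref{main}).

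We begin with the field states and with the distance that a probe can detect between them.
We then construct the superoscillations for each of the two kinds of probe, and use them to obtain the transition probability and the minimal energy.
Nonclassical targets are treated last.

\emph{Field states made of soft photons.}
We set $\hbar=1$ and keep, as in Ref.~\cite{BS}, one polarization and one direction of propagation.
The magnetic field then depends only on the retarded time,
\begin{equation}
B(t)=\int_0^\infty\frac{d\omega}{2\pi}\sqrt{\frac{\omega}{2}}\left(a_\omega e^{-i\omega t}+a_\omega^\dagger e^{i\omega t}\right),
\end{equation}
with $[a_\omega,a^\dagger_{\omega'}]=2\pi\delta(\omega-\omega')$ and $H_{\rm f}=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,a^\dagger_\omega a_\omega$.
A mode is a vector $v$ in $L^2((0,\infty),d\omega/2\pi)$.
We write $a(v)$ for its annihilation operator, $\Phi(v)=a(v)+a^\dagger(v)$ and $W(v)=e^{i\Phi(v)}$.
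For a real function $g$, with $\hat g(\omega)=\int g(t)e^{i\omega t}dt$,
\begin{equation}
\int B(t)g(t)\,dt=\Phi(\kappa g),\qquad \kappa g\equiv\sqrt{\omega/2}\,\hat g .
\end{equation}
Plancherel's identity gives $\|\omega^{-1/2}\kappa g\|=\frac12\|g\|_2$ and $\|\kappa g\|\le\|g\|_{H^1}$, where $\|g\|_{H^1}^2=\|g\|_2^2+\|g'\|_2^2$ in a fixed unit of time.

In the coherent state $|\alpha\rangle$ the variable $\Phi(v)$ is Gaussian, with mean $2\re\langle v,\alpha\rangle$ and variance $\|v\|^2$.
In particular, the amplitude $\alpha=i\kappa g$ has the mean field $\langle B(t)\rangle=-g'(t)/2$.

Let $P$ project on the band $[0,\omega_0]$.
A soft state is any density operator for which the modes outside the band are empty.
It may be squeezed, entangled or non-Gaussian.
If its mean photon number is $N$ and its mean energy is $\mathcal E$, then $\mathcal E\le\omega_0N$, and the Cauchy--Schwarz inequality gives
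\begin{equation}
\langle a^\dagger(v)a(v)\rangle\le\min\left\{N\|Pv\|^2,\ \mathcal E\|\omega^{-1/2}Pv\|^2\right\}.\label{occ}
\end{equation}

\emph{The interaction.}
Let $I$ be an open time interval, possibly infinite.
Let $\mathcal K$ be the closed real span of the vectors $\kappa g$ with real $g\in C_c^\infty(I)$, and let $\Pi$ be the projection on $\mathcal K$ that is orthogonal for $\re\langle\cdot,\cdot\rangle$.
The operators $W(v)$, $v\in\mathcal K$, generate the von Neumann algebra $\mathcal A$ of observables in $I$.
We compare two states by
\begin{equation}
d(\rho,\xi)=\sup_{A\in\mathcal A,\ 0\le A\le1}|\Tr A(\rho-\xi)| .
\end{equation}
A probe is any quantum system that is prepared independently of the field and acts on it through $\mathcal A$.
The probability of any outcome of a probe is the expectation of some such $A$, so it differs in the two states by at most $d$.

The particle of Ref.~\cite{BS} is an example.
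We give it a finite size and take
\begin{equation}
H=H_{\rm f}+\tfrac12\Omega\sigma_z-\mu\sigma_xB_\varphi(0),\qquad B_\varphi=\varphi*B,\label{H}
\end{equation}
where $\varphi$ is smooth, real, even and supported in $(-\ell,\ell)$, with $\hat\varphi(\Omega)=1$.
The coupling is infinitesimally bounded relative to $H_{\rm f}$.
Trotter's formula therefore writes the interaction-picture propagator from $t_i$ to $t$ as a strong limit of products of factors $\exp[i\mu\,\delta t\,\sigma_x(t_j)B_\varphi(t_j)]$.
Its matrix elements lie in $\mathcal A$ whenever $(t_i-\ell,t+\ell)\subset I$.
Thus $d$ bounds the error in the exact transition probability for every $\mu$.

We need one upper and one lower bound on $d$.
The coherent states with amplitudes $\alpha$ and $\beta+\Pi(\alpha-\beta)$ agree on $\mathcal A$.
Two coherent states whose amplitudes differ by $u$ are at trace distance $(1-e^{-\|u\|^2})^{1/2}\le\|u\|$.
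Hence
\begin{equation}
d(|\alpha\rangle,|\beta\rangle)\le\|\Pi(\alpha-\beta)\|.\label{up}
\end{equation}
If $g$ vanishes in $I$, so does the mean field of $i\kappa g$, and $\Pi(i\kappa g)=0$.
Extending the restriction of a general $g$ from $I$ to the line, we obtain
\begin{equation}
\|\Pi(i\kappa g)\|\le C\|g\|_{H^1(I)},\label{loc}
\end{equation}
with one constant $C$ for all $I$ of length at least $1$.

For the lower bound take $v\in\mathcal K$ with $\|v\|\le1$.
Adjoin a mode $b_0$ in its vacuum and put $b=a(v)+(1-\|v\|^2)^{1/2}b_0$.
Measuring $b+b^\dagger$ amounts to measuring $\Phi(v)$ and adding independent noise, which a probe can do.
In $|\alpha\rangle$ the result is Gaussian with mean $2\re\langle v,\alpha\rangle$ and unit variance.
In any state $\rho$ the mode $b$ is empty with probability at least $1-\langle b^\dagger b\rangle$, so it lies within trace distance $\langle b^\dagger b\rangle^{1/2}$ of the vacuum.
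Comparing the two Gaussians, we get
\begin{equation}
d(\rho,|\alpha\rangle)\ge\erf\frac{|\re\langle v,\alpha\rangle|}{\sqrt2}-\langle a^\dagger(v)a(v)\rangle_\rho^{1/2}.\label{low}
\end{equation}

\emph{Superoscillations on a half-line.}
Let $I=(-\infty,0)$, so that the probe may be coupled at all times before a deadline.
Time reversal preserves softness and energy.
The results therefore also cover $I=(0,\infty)$, where the large lobe comes first, as in Ref.~\cite{BS}.

For $L\ge0$ and $\im\zeta>0$ define
\begin{equation}
Q(\zeta)=e^{iLz(\zeta)/2\pi},\qquad z(\zeta)=\int_{-\omega_0}^{\omega_0}\frac{d\omega}{\omega-\zeta}.\label{Q}
\end{equation}
This is Carleman's quenching function \cite{Carleman}.
Extremal problems of this type for causal functions go back to Krein and Nudel'man \cite{KN}, and have been applied to superluminal pulses \cite{Macke} and to negative refraction \cite{Seip}.
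Here we use $Q$ as a filter acting on the quantum field.

On the real axis $|Q|^2=e^{-L}$ inside the band, $|Q|=1$ outside it, and $Q(-\omega)=\overline{Q(\omega)}$.
Since $0<\im z<\pi$, both $Q$ and $1/Q$ are bounded and analytic in the upper half-plane.
By the Paley--Wiener theorem, multiplying $\hat g$ by $\overline Q^{\,\pm1}$ turns a real $g\in C_c^\infty(I)$ into a real $H^1$ function that vanishes for $t>\max\operatorname{supp}g$.
Such a function is an $H^1$ limit of elements of $C_c^\infty(I)$, so
\begin{equation}
\overline Q^{\,\pm1}\mathcal K\subset\mathcal K.\label{causal}
\end{equation}

Given any coherent target $|\alpha\rangle$, let
\begin{equation}
\Delta_L=\|\Pi Q\alpha\|,\qquad N_L=e^L\Delta_L^2 .
\end{equation}
The number $\Delta_L$ measures how much of the pulse gets through the filter before the deadline.
We now show that it controls both the best construction and the best bound.

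Consider the soft amplitude
\begin{equation}
\beta=PQ^{-1}\Pi Q\alpha,\qquad\|\beta\|^2\le N_L.\label{beta}
\end{equation}
It satisfies
\begin{equation}
\alpha-\beta=Q^{-1}(1-\Pi)Q\alpha+(1-P)Q^{-1}\Pi Q\alpha .
\end{equation}
The first term is real-orthogonal to $\mathcal K$ by Eq.~(\ref{causal}).
The second has norm at most $\Delta_L$, because $|Q|=1$ outside the band.
Therefore
\begin{equation}
d(|\alpha\rangle,|\beta\rangle)\le\|\Pi(\alpha-\beta)\|\le\Delta_L.\label{ach}
\end{equation}
Conversely, if $\Delta_L>0$, take $v=\overline Q\,\Pi Q\alpha/\Delta_L\in\mathcal K$.
Then $\|v\|\le1$, $\re\langle v,\alpha\rangle=\Delta_L$ and $\|Pv\|^2\le e^{-L}$.
By Eqs.~(\ref{occ}) and (\ref{low}), every soft state obeys
\begin{equation}
d(\rho,|\alpha\rangle)\ge\erf(\Delta_L/\sqrt2)-\sqrt{Ne^{-L}}.\label{conv}
\end{equation}
For $0<\Delta_L\le1$ the first term exceeds $2\Delta_L/3$.
Thus \emph{a coherent state of at most $N_L$ soft photons attains the error $\Delta_L$, while no state of $N_L/9$ soft photons attains the error $\Delta_L/3$.}
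This holds for every pulse and involves no limit.

Moreover, $\Delta_L$ is continuous in $L$ and tends to zero as $L\to\infty$.
Indeed, $\|QP\alpha\|\le e^{-L/2}\|\alpha\|$.
Since $\Pi Q$ is a contraction, it remains to consider $\alpha=i\kappa g$ with $\hat g$ smooth and compactly supported outside the band.
There $z'>0$, so the phase $Lz(\omega)/2\pi-\omega t$ is nonstationary for $t\le0$.
Integration by parts shows that the filtered $g$ tends to zero in $H^1(I)$, and Eq.~(\ref{loc}) applies.
Every coherent pulse can thus be imitated to any accuracy.

\emph{Long pulses.}
We now fix $\Omega>\omega_0$ and let $T\to\infty$.
Write $I=TX$, where either $X=(-\infty,0)$ or $X=(-\frac12,\frac12)$.
For a complex envelope $f\in C_c^\infty(\mathbb R)$ define
\begin{align}
g_f(t)&=\sqrt{8/\Omega T}\,\re\!\left[f(t/T)e^{-i\Omega t}\right],\nonumber\\
\alpha_f&=i\kappa g_{-if},\qquad Jf=\sqrt T\,\hat f\big(T(\omega-\Omega)\big).
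\end{align}
We write $O(T^{-\infty})$ for a quantity that decays faster than every power of $T$.
Up to such an error in norm, both $\kappa g_f$ and $\alpha_f$ equal $\sqrt{\omega/\Omega}\,Jf$.
Hence both differ from $Jf$ by $o(1)$.
Also $\langle Jf,Jh\rangle\to\langle f,h\rangle$ and $\|PJf\|\to0$.
To leading order, the mean field of $\alpha_f$ is $\sqrt{2\Omega/T}\re[f(t/T)e^{-i\Omega t}]$.

To each point of $X$ we assign a rate,
\begin{equation}
\gamma(x)=\begin{cases}\gamma_0|x|,&X=(-\infty,0),\\[2pt] G(\nu(x)),&X=(-\frac12,\frac12),\end{cases}
\end{equation}
where $\nu(x)^2=\Omega^2-4x^2(\Omega^2-\omega_0^2)$.
All the remaining results follow from two statements, which hold for every $R>0$.

(A) Suppose that $f$ vanishes on $\{x\in X:\gamma(x)>R\}$, and let $\delta>0$.
For large $T$ there is a soft amplitude $\beta$ with $\|\beta\|^2\le e^{(R+\delta)T}$ and $\|\Pi(\alpha_f-\beta)\|=O(T^{-\infty})$.

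(B) Suppose that $f$ is supported in $\{x\in X:\gamma(x)>R\}$.
There is a vector $v_f\in\mathcal K$ with $\|v_f-Jf\|\to0$ and $e^{RT}\|\omega^{-1/2}Pv_f\|^2\to0$.

We prove them first for the half-line.
Since $z'(\Omega)=2\pi/\gamma_0$, the filter delays light of frequency $\Omega$ by $L/\gamma_0$.
More precisely, put $L=\gamma_0\tau T$ and $\omega=\Omega+s/T$.
For $|s|\le T^{1/4}$ and any $m$, Taylor's theorem gives
\begin{equation}
Q=e^{i\theta+i\tau s}\Big[1+\sum_{j=1}^{m-1}\frac{p_j(s)}{T^{j}}+O\Big(\frac{(1+|s|)^{2m}}{T^{m}}\Big)\Big],\label{taylor}
\end{equation}
where the $p_j$ are polynomials and the phase $\theta$ depends only on $T$.
Larger $|s|$ contribute $O(T^{-\infty})$, because $|Q|\le1$ and $\hat f$ decays rapidly.
Polynomials in $s$ act on the envelope as differential operators, and these do not enlarge its support.
Hence $Q\alpha_f=\alpha_{h}+O(T^{-m})$, with an envelope $h$ supported in $\operatorname{supp}f+\tau$.

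For (A) take $\tau=R/\gamma_0$.
Then $h$ vanishes on $X$, so $\Delta_L=O(T^{-m})$ for every $m$, and Eqs.~(\ref{beta}) and (\ref{ach}) give the claim.
For (B) choose $\tau>R/\gamma_0$ such that $h(x)=e^{i\theta}f(x-\tau)$ is supported in $X$, and put $v_f=\overline Q\kappa g_h$.
This vector lies in $\mathcal K$ by Eq.~(\ref{causal}), and it differs from $Jf$ by $o(1)$ by Eq.~(\ref{taylor}).
Finally, $\|\omega^{-1/2}Pv_f\|^2\le\frac14e^{-L}\|g_h\|_2^2=O(e^{-\gamma_0\tau T})$.

\emph{Superoscillations in a finite window.}
For $I=(-T/2,T/2)$ we use the prolate spheroidal functions $\psi_n(y)$ of Slepian and Pollak \cite{SP}, with $y=2t/T$ and $c=\omega_0T/2$.
They form a real orthonormal basis on $[-1,1]$ and satisfy $\mathcal L\psi_n=\chi_n\psi_n$, where
\begin{equation}
\mathcal L=-\partial_y(1-y^2)\partial_y+c^2y^2,\qquad\chi_n\ge n(n+1).
\end{equation}
On the whole line they are band limited to $[-c,c]$ and orthogonal, with squared norms $1/\lambda_n$.
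If instead they are set to zero outside $[-1,1]$, their in-band parts are orthogonal, with squared norms $\lambda_n$.
The $\chi_n$ increase with $n$ and the $\lambda_n$ decrease.

We quote two estimates from Bonami and Karoui \cite{BK}.
Let $n\ge3$ and $1\le c\le\pi n/2$, and define $q\in(0,1)$ by $q/\mathbf E(q)=2c/[\pi(n+\frac12)]$.
Then $|\sqrt{\chi_n}-c/q|\le\frac12$ and
\begin{equation}
\ln\frac1{\lambda_n}=\frac{\pi^2}{2}\Big(n+\frac12\Big)\int_q^1\frac{ds}{s\,\mathbf E(s)^2}+O(\ln n).
\end{equation}
The integral equals $2[\mathbf K(k)-\mathbf E(k)]/[\pi\mathbf E(q)]$ with $k^2=1-q^2$, as one checks by differentiating and using Legendre's relation.
Put $\nu_n=2\sqrt{\chi_n}/T$.
Given $\nu_*>\omega_0$, choose $n_*=n_*(T)$ so that $q\to\omega_0/\nu_*$.
Then
\begin{equation}
\nu_{n_*}\to\nu_*,\qquad T^{-1}\ln(1/\lambda_{n_*})\to G(\nu_*).\label{eig}
\end{equation}
Note that $G$ is continuous and strictly increasing, with $G(\omega_0)=0$.

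Next we locate a pulse in this basis.
Let $u$ be smooth on $[-1,1]$, and suppose that $|\nu_n-\nu(y/2)|$ is bounded below by a fixed positive number on the support of $u$.
We claim that for every $m$
\begin{equation}
\Big|\int_{-1}^1\psi_n\,u\,e^{-i\Omega Ty/2}dy\Big|\le\frac{C_m}{(T^2+\chi_n)^m}.\label{nsp}
\end{equation}
Conjugating $\mathcal L$ by the exponential gives $T^2\nu(y/2)^2/4+TD_1+D_0$, where $D_0$ and $D_1$ are fixed differential operators with polynomial coefficients.
Because $\mathcal L$ is symmetric on smooth functions, the integral is unchanged by the replacement
\begin{equation}
u\to(TD_1+D_0)\frac{u}{\chi_n-T^2\nu(y/2)^2/4}.
\end{equation}
On the support of $u$ the denominator is at least a constant times $T^2+\chi_n$ in modulus.
Each replacement therefore gains a factor $O((T^2+\chi_n)^{-1/2})$ in the amplitude and in all its derivatives.
Iteration proves Eq.~(\ref{nsp}).

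We also have $(1-y^2)\psi_n'(y)=\int_y^1(\chi_n-c^2s^2)\psi_n(s)\,ds$.
Hardy's inequality and parity then give $\|\psi_n\|_{H^1(-1,1)}\le C(T^2+\chi_n)$.
It follows that the terms in the expansion of $g_f$ to which Eq.~(\ref{nsp}) applies have total norm $O(T^{-\infty})$ in $H^1(I)$.

For (A) choose $\nu_*$ with $R<G(\nu_*)<R+\delta$.
Expand $g_{-if}$ on $I$, keep the terms with $n\le n_*$, and let $g_*$ be their band-limited continuation.
The amplitude $\beta=i\kappa g_*$ is soft and has $\|\beta\|^2=O(1/\lambda_{n_*})$.
The discarded terms obey Eq.~(\ref{nsp}), so Eqs.~(\ref{loc}) and (\ref{eig}) give (A).

For (B) choose $\nu_*$ with $R<G(\nu_*)<\min_{\operatorname{supp}f}\gamma$.
Expand $g_f$ on the window shortened by $1/T$ at each end, which changes none of the estimates.
Let $h$ be the sum of the terms with $n>n_*$, set to zero outside that window.
Then $\|h-g_f\|_2=O(T^{-\infty})$, and the in-band part of $h$ has squared norm $O(\lambda_{n_*})$.
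To remove the jumps of $h$, let $j_T(t)=Tj(Tt)$, where $j$ is a smooth probability density supported in $(-1,1)$, and put $v_f=\kappa(j_T*h)\in\mathcal K$.
Since $|\hat j_T|\le1$, we have $\|\omega^{-1/2}Pv_f\|^2=O(\lambda_{n_*})$.
Since $\hat j_T\to1$ locally uniformly and $\sup_\omega\omega|\hat j_T|^2=O(T)$, we have $\|v_f-Jf\|\to0$.
This proves (B).

\emph{Transition probability.}
Take $I=(-\infty,0)$, a real envelope $f$ supported in $(-1,0)$, and the target $|\sqrt{\bar n}\,\alpha_f\rangle$, with $\bar n$ at most polynomial in $T$.
Prepare the particle of Eq.~(\ref{H}) in its lower state at any time $t_i\le-T-\ell$, however early.
By (A) and Eq.~(\ref{up}), the soft state $|\sqrt{\bar n}\,\beta\rangle$ gives the same excitation probability as the target, up to $O(T^{-\infty})$.
The error is uniform in $\mu$, in $t_i$ and in the readout time $t\le-\ell$.
The agreement includes saturation, counter-rotating terms and spontaneous emission.

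At weak coupling the probability can be evaluated.
Let $\mu\propto T^{-2}$ and $\bar n=1/(2\Omega\mu^2T)$.
Displacing the target to the vacuum \cite{Mollow} adds to $H$ the drive $-\sigma_x[T^{-1}f(t/T)\cos\Omega t+O(T^{-2})]$, which vanishes before $t=-T-\ell$.
Until that time energy conservation and Cauchy--Schwarz give
\begin{equation}
\Omega p_\uparrow+\langle H_{\rm f}\rangle=\mu\langle\sigma_xB_\varphi\rangle\le\mu\|\varphi\|_2\langle H_{\rm f}\rangle^{1/2},
\end{equation}
so $p_\uparrow$ and $\langle H_{\rm f}\rangle$ are $O(\mu^2)$.
From then on we compare with the evolution in which $\mu\sigma_xB_\varphi$ is dropped.
In that evolution $\langle H_{\rm f}\rangle$ is constant, so $\langle B_\varphi^2\rangle=O(1)$, and Duhamel's formula bounds the difference of the states by $O(\mu T)$.
One integration by parts removes the counter-rotating part of the drive at a cost $O(1/T)$.
For the soft state we thus obtain
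\begin{equation}
p_\uparrow(t)=\sin^2\Big[\frac12\int_{-\infty}^{t/T}f(x)\,dx\Big]+O(1/T).
\end{equation}
The particle performs complete Rabi oscillations, and it is inverted if $\int f=\pi$.
The coupling never changes, and the large lobe arrives only after the readout.

\emph{Explicit calculation of the minimal energy.}
Consider either window and any $f$ that does not vanish identically on $X$.
Let the target be $|\sqrt{\bar n}\,\alpha_f\rangle$, where $\bar n\to\infty$ at most polynomially in $T$.
A wave of fixed amplitude corresponds to $\bar n\propto T$.
Let $\mathcal E_{\min}$ be the infimum of the energy over all soft states within distance $\epsilon$ of the target.
We claim that for every fixed $0<\epsilon<1$
\begin{equation}
\lim_{T\to\infty}\frac1T\ln\frac{\mathcal E_{\min}}{\omega_0}=\gamma_f\equiv\sup_{x\in X,\ f(x)\ne0}\gamma(x).\label{rate}
\end{equation}

The upper bound is (A) with $R=\gamma_f$, together with Eq.~(\ref{up}) and $\mathcal E\le\omega_0N$.
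For the lower bound let $0<R<\gamma_f$.
Multiply $f$ by a nonnegative bump to obtain an envelope $h\ne0$ supported where $\gamma>R$, and let $v=v_h/\|v_h\|$, with $v_h$ given by (B).
Since $\langle h,f\rangle>0$, we have $\sqrt{\bar n}\re\langle v,\alpha_f\rangle\to\infty$.
On the other hand, Eq.~(\ref{occ}) shows that $\langle a^\dagger(v)a(v)\rangle\to0$ uniformly over soft states with $\mathcal E\le\omega_0e^{RT}$.
By Eq.~(\ref{low}) the distance of all these states from the target tends to $1$, which proves Eq.~(\ref{rate}).

The transition is therefore abrupt.
Above the rate $\gamma_f$ coherent states imitate the pulse with error $O(T^{-\infty})$, and below it every soft state is almost perfectly distinguishable from the pulse.
A pulse that begins a time $T$ before the deadline has $\gamma_f=\gamma_0$, and a sinusoid that fills the finite window has $\gamma_f=G(\Omega)$.
These are Eqs.~(\ref{g0}) and (\ref{G}).
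For $\Omega=2\omega_0$, each period of the imitated wave adds $3\pi^2\approx29.6$ to the exponent in the first case and about $5.94$ in the second.

For comparison, the Bessel function used in Ref.~\cite{BS} has a peak of order $\exp(\sinh A/\delta^2)$, in the notation of that paper.
Its phase contains the quadratic term $\delta^2\omega_0^2t^2\sinh^2\!A/8$.
It stays in step with a sinusoid for a time $T$ only if $\delta^{-2}$ grows like $T^2$, so its exponent is quadratic in $T$.

\emph{Nonclassical light.}
Finally, let $\xi$ be any density operator on the Fock space over $L^2(X)$.
The map $J$ is injective on $L^2(X)$, since the Fourier transform of a nonzero function supported in $X$ cannot vanish on a half-line.
Its polar part $\tilde J$ is thus an isometry, and $\|\tilde Jf-Jf\|\to0$ because $J^*J\to1$ strongly.
The target $\xi_T$ is $\xi$ with each envelope $f$ replaced by the mode $\tilde Jf$, and with all other modes empty.

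For $0<R\le\infty$ let $X_R=\{x\in X:\gamma(x)<R\}$.
Let $\mathcal C_R$ be the set of mixtures of coherent states with amplitudes in $L^2(X_R)$.
We shall prove that
\begin{equation}
\lim_{T\to\infty}\ \inf_{\substack{\rho\ {\rm soft}\\ \mathcal E\le\omega_0e^{RT}}}d(\rho,\xi_T)=\inf_{\xi_{\rm cl}\in\mathcal C_R}\tfrac12\|\xi-\xi_{\rm cl}\|_1,\label{main}
\end{equation}
where $R=\infty$ means that the energy is unrestricted.

Finite mixtures with amplitudes in $C_c^\infty(X_R)$ are dense in $\mathcal C_R$.
By (A), each of their components can be imitated within the budget and with vanishing error.
Hence the upper limit of the left side is at most the right side.

For the converse, note that the set where $\gamma=R$ has measure zero.
Changing both sides by an arbitrarily small amount, we may assume that $\xi$ excites only a finite-dimensional complex space $V=V_1\oplus V_2$ of smooth compactly supported envelopes.
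Here $V_1$ is supported where $\gamma>R$, and $V_2$ is supported in $X_R$.
On a real basis define $v_f$ by (B) for $V_1$ and by $v_f=\kappa g_f$ for $V_2$, and extend real-linearly.
Then $\|v_f-\tilde Jf\|\to0$ for all $f\in V$.

A symplectic Gram--Schmidt procedure, starting with $V_1$, now makes $\im\langle v_f,v_h\rangle=\im\langle f,h\rangle$ exactly.
It changes the basis by $o(1)$ and combines vectors of $V_1$ only among themselves, so it preserves (B).
By the Stone--von Neumann theorem, $W(f)\mapsto W(v_f)$ extends to a normal representation $A\mapsto A_T$ in $\mathcal A$ of the bounded operators on the Fock space of $V$.

Let $0\le A\le1$ have finitely many nonzero matrix elements in a number basis.
Then $A=\int_V\check A(f)W(f)\,df$ with a Schwartz function $\check A$.
Since $\Tr\xi_TW(v_f)\to\Tr\xi W(f)$, dominated convergence gives $\Tr\xi_TA_T\to\Tr\xi A$.

Now let $\rho_T$ be any soft states within the budget.
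The modes outside the band are empty, so
\begin{equation}
\Tr\rho_TW(v_f)=e^{-\|(1-P)v_f\|^2/2}\Tr\rho_TW(Pv_f).
\end{equation}
Write $f=f_1+f_2$ with $f_i\in V_i$, and recall that $\|Pv_f\|\to0$ for every $f$.
From $\Phi(v)^2\le4a^\dagger(v)a(v)+2\|v\|^2$, Eq.~(\ref{occ}) and (B), we get $\langle\Phi(Pv_{f_1})^2\rangle\to0$.
We may therefore replace $W(Pv_f)$ by $W(Pv_{f_2})$ at a cost $o(1)$.
At the same cost we may insert the factor $e^{-\|Pv_{f_2}\|^2/2}$.

That factor produces the antinormally ordered characteristic function of finitely many modes.
This is the Fourier transform of their Husimi distribution, which is nonnegative in every state \cite{Lee}.
Since $Pv_{f_2}$ is real-linear in $f_2$, there is a probability measure $M_T$ on $V_2$ such that, for each $f\in V$,
\begin{equation}
\Tr\rho_TW(v_f)=e^{-\|f\|^2/2}\!\int e^{2i\re\langle f,u\rangle}dM_T(u)+o(1).
\end{equation}
The main term is the characteristic function of a mixture of coherent states.
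Dominated convergence gives $\Tr\rho_TA_T=\int\langle u|A|u\rangle\,dM_T(u)+o(1)$.

Let $d_*=\liminf d(\rho_T,\xi_T)$.
Pass to a sequence that attains $d_*$ and along which $M_T$ converges vaguely to a measure $M$ of mass at most $1$.
Because $\langle u|A|u\rangle$ vanishes at infinity,
\begin{equation}
\Tr A\Big(\xi-\int|u\rangle\langle u|\,dM(u)\Big)\le d_*.
\end{equation}
By truncation in the number basis, this extends to all $0\le A\le1$.
Placing the missing mass of $M$ on the vacuum can only lower the left side, and it turns the integral into a state of $\mathcal C_R$.
The supremum over $A$ is then the trace distance, which completes the proof of Eq.~(\ref{main}).

For $R=\infty$ the right side of Eq.~(\ref{main}) is Hillery's nonclassical distance \cite{Hillery}.
For an $n$-photon state of one mode it equals $1-e^{-n}n^n/n!$ \cite{Nair}.
No amount of energy thus lets soft light imitate a long single-photon pulse with a limiting error below $1-1/e$.
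This is consistent with superoscillations in the wave function of a single photon \cite{APR,Yuan}, where the fast part is observed only in rare events.

We have shown that soft photons can replace a coherent resonant pulse to all orders in the coupling, and we have found the exact exponential cost of doing so.
Squeezing and entanglement do not reduce the exponent.
For long pulses and energy $\omega_0e^{RT}$, the states that can be imitated are precisely the classical ones confined to the region $\gamma(x)<R$.

The half-line cost has a simple origin.
A passive filter that attenuates the band by $e^{-L}$ removes any soft field of far fewer than $e^L$ photons, while it only delays the real pulse by $L/\gamma_0$.
The imitation is exposed unless this delay carries the pulse past the deadline.
The same proofs apply if the band is any compact set $S$ of positive measure that does not contain $\Omega$.
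One integrates over $S\cup(-S)$ in Eq.~(\ref{Q}) and finds $2\pi/\gamma_0=\int_{S\cup(-S)}(\omega-\Omega)^{-2}d\omega$.

Our lower bounds concern the imitation of a pulse for all probes.
They do not exclude exciting one particular particle more cheaply by another mechanism, such as a multiphoton resonance.

\end{document}
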